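# A counting proof of the column-norm support bound for integer programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berndt, Brinkop, Jansen, Mnich and Stamm proved that a feasible bounded integer program with $m$ equations and largest column 1-norm $A_{\max}$ has an optimal solution with at most $m\big(\log(3A_{\max})+\sqrt{\log A_{\max}}\big)$ nonzero entries. Their proof uses the Bombieri–Vaaler form of Siegel's lemma, a determinant estimate, and a new bound on the Lambert $W$ function. We prove the same theorem in half a page, by counting the points of a box and applying the AM–GM inequality. A second short argument gives the variant with Euclidean column norms. Both proofs are self-contained.

## 1. Introduction

Consider the integer program

$$
\min\{c^{\mathsf T}x : Ax=b,\ x\in\mathbb Z_{\ge 0}^n\}, \tag{IP}
$$

where $b\in\mathbb Z^m$, $c\in\mathbb Q^n$, and $A=(a_{ij})\in\mathbb Z^{m\times n}$ is a nonzero matrix of any rank, with columns $a_1,\dots,a_n$. We assume that (IP) is feasible and bounded. Its objective values have a common denominator, so the optimum is attained. Put

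$$
M=A_{\max}=\max_j\|a_j\|_1,\qquad B=\max_j\|a_j\|_2,\qquad \Delta=\max_{i,j}|a_{ij}|.
$$

The *support* of $x$ is $\{j:x_j\ne0\}$. Throughout, $\log$ has base 2.

We reprove the main support theorem of [4].

**Theorem 1** (Berndt, Brinkop, Jansen, Mnich, Stamm). *The program (IP) has an optimal solution whose support has size*

$$
s\le m\left(\log(3M)+\sqrt{\log M}\right).
$$

The leading term is best possible, since support size $m(\lfloor\log M\rfloor+1)$ can be necessary [4, 5].

### Previous work

Eisenbrand and Shmonin [8] introduced the exchange-and-pigeonhole argument for support bounds, which gives $2m\log(4m\Delta)$. For $A$ of rank $m$, Aliev, De Loera, Eisenbrand, Oertel and Weismantel [2] proved

$$
s\le m+\log\sqrt{\det AA^{\mathsf T}}
$$

and deduced $s\le 2m\log(2\sqrt m\,\Delta)$. Their proof rests on the Bombieri–Vaaler form of Siegel's lemma [3]. The recent refinement of this determinant bound in [1] also uses the geometry of numbers.

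Write $t=s/m$. The only earlier proof of Theorem 1 that I know is the one in [4], which has three stages:

1. Apply the determinant bound to the columns in the support.
2. Estimate the determinant by Hadamard's inequality and a convex maximization, obtaining $4^t\le4tM^2$.
3. Solve this inequality with the branch $W_{-1}$ of the Lambert function, and prove a new estimate for that branch.

The known elementary arguments lose too much to give Theorem 1. Berndt, Jansen and Klein [5] use a vector-valued Hoeffding inequality and obtain, for example, $s\le2m\log(24\sqrt m\,\Delta)$. The paper [4] itself counts lattice points in an $\ell_1$-ball and obtains

$$
2^t\le 2e\,(1+tM). \tag{1}
$$

For $M=2$, inequality (1) allows $t=6$, whereas Theorem 1 requires $t<3.6$.

### What is new

The contribution is a simpler proof. Its point is that **the factor $2e$ in (1) can be removed, and the resulting inequality already implies Theorem 1.** The ball used for (1) allows for every choice of signs and every way of distributing the 1-norm among the rows. For a given matrix these are fixed, and all subset sums of the support columns lie in one box.

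The box count itself is standard. It appears in [5, Section 4], where each side is then bounded separately by $s\Delta$. We instead bound the *sum* of the side lengths by $sM$ and apply AM–GM. This makes all three stages above unnecessary.

Section 2 is the entire proof of Theorem 1. The paper [4] also states the bound $2m\log(1.46M)$, and notes that both bounds hold with $\sqrt m\,\Delta$ in place of $M$. Sections 3 and 4 give elementary proofs of these companion statements.

## 2. Proof of Theorem 1

Let $x$ be the lexicographically smallest optimal solution: among the optimal solutions minimize $x_1$, then $x_2$, and so on. Let $S$ be its support, $s=|S|$ and $t=s/m$.

**Step 1. The $2^s$ sums $\sum_{j\in T}a_j$ with $T\subseteq S$ are distinct.** This is the exchange argument of [8], in lexicographic form (compare [11]).

Suppose two different subsets have the same sum, and let $y\ne0$ be the difference of their indicator vectors. Then $Ay=0$ and $|y_j|\le x_j$ for all $j$, so $x+y$ and $x-y$ are feasible. Their objective values average to the optimum, so both are optimal. One of them is lexicographically smaller than $x$, a contradiction.

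**Step 2. Count the sums.** Let $r_i=\sum_{j\in S}|a_{ij}|$. The $i$-th coordinate of a subset sum is an integer between the sum of the negative entries and the sum of the positive entries of $(a_{ij})_{j\in S}$. It therefore takes at most $1+r_i$ values. Moreover,

$$
\sum_{i=1}^m r_i=\sum_{j\in S}\|a_j\|_1\le sM.
$$

By Step 1 and AM–GM, $2^s\le\prod_{i=1}^m(1+r_i)\le(1+sM/m)^m$. That is,

$$
\boxed{\,2^t\le 1+tM.\,} \tag{2}
$$

**Step 3. Substitute the claimed bound.** Since $2^z$ is strictly convex, $(2^z-1)/z$ is strictly increasing for $z>0$. Thus (2) gives

$$
t\le\tau\quad\text{for every }\tau>0\text{ with }2^\tau\ge1+\tau M. \tag{3}
$$

Take $u=\sqrt{\log M}$ and $\tau=\log 3+u^2+u$. The exponential series, together with $\ln2>2/3$ and $\log 3<2$, gives

$$
3\cdot2^u\ \ge\ 3+2u+\frac{u^2}{2}+\frac{u^3}{16}
\ =\ 3+u+u^2+u\Big(1-\frac u4\Big)^2\ \ge\ 1+\tau .
$$

Hence $2^\tau=3\cdot 2^u M\ge(1+\tau)M\ge1+\tau M$. By (3), $s\le m\tau$, which is the theorem. ∎

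## 3. The Euclidean variant

We keep $x$, $S$, $s$ and $t$ as above.

**Theorem 2.** *The same solution satisfies $s\le m\big(\log(3B)+\sqrt{\log B}\big)$.*

Since $1\le B\le\sqrt m\,\Delta$, this contains the $\sqrt m\,\Delta$ version of Theorem 1.

We replace the box by a second moment. This is the Erdős–Moser method for distinct subset sums [9], which was applied to vectors in [6]. Thickening lattice points to cubes and comparing with a Gaussian is the standard way to bound discrete entropy by variance [7, Chapter 8]. Gu [10] also uses this device for subset sums, to obtain asymptotic bounds in fixed dimension.

*Proof.* Place a half-open unit cube, with sides parallel to the axes, around each subset sum. By Step 1 the cubes are disjoint, so their union has volume $2^s$. Translate the union by $-\frac12\sum_{j\in S}a_j$ and call it $K$. A uniformly random point of $K$ has the form

$$
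Z=\frac12\sum_{j\in S}\varepsilon_ja_j+U,
$$

where the $\varepsilon_j$ are uniform signs, $U$ is uniform in $[-\frac12,\frac12)^m$, and all are independent. Therefore

$$
\mathbb E\|Z\|_2^2=\frac14\sum_{j\in S}\|a_j\|_2^2+\frac m{12}\le mv,
\qquad\text{where } v=\frac{tB^2+1/3}{4}.
$$

The Gaussian integral and Jensen's inequality give

$$
(2\pi v)^{m/2}\ \ge\ \int_K e^{-\|z\|_2^2/(2v)}\,dz
\ =\ 2^s\,\mathbb E\,e^{-\|Z\|_2^2/(2v)}\ \ge\ 2^se^{-m/2}.
$$

Thus $4^t\le2\pi e v$. Since $\pi e/2<4.3$,

$$
4^t\le4.3\,\big(tB^2+\tfrac13\big). \tag{4}
$$

For $z\ge1$, the function $4^z/(zB^2+\frac13)$ has logarithmic derivative at least $\ln4-1>0$. So (4) gives

$$
t\le\tau\quad\text{for every }\tau\ge1\text{ with }4^\tau\ge4.3\,\big(\tau B^2+\tfrac13\big). \tag{5}
$$

Take $u=\sqrt{\log B}$ and $\tau=\log3+u^2+u$. Using $4^u\ge e^u\ge1+u+u^2/2$ and $\log3<5/3$, we get

$$
4^\tau=9B^2\,4^u\ \ge\ 4.5\,B^2(2+2u+u^2)\ \ge\ 4.5\,B^2\big(\tau+\tfrac13\big).
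$$

As $B\ge1$, (5) applies and gives $s\le m\tau$. ∎

## 4. The bounds with leading factor 2

Other choices of $\tau$ give the two remaining companion bounds, since $\sqrt2<1.46$.

**Corollary 3.** *The same solution satisfies*

$$
s\le m\big(\log(2M)+\log\log(2M)\big)\le2m\log\big(\sqrt2\,M\big)
\qquad\text{and}\qquad
s\le2m\log\big(\sqrt{2m}\,\Delta\big).
$$

*Proof.* Let $\ell=\log(2M)$ and $\tau=\ell+\log\ell$. Since $M$ is a positive integer, either $\ell=1$ or $\ell\ge2$. In both cases $\log\ell\le\ell-1$, so

$$
\tau\le2\ell-1=2\log(\sqrt2\,M)
\qquad\text{and}\qquad
1+\tau M\le2\ell M=2^\tau .
$$

The first claim now follows from (3).

For the second claim put $q=m\Delta^2\ge B^2$ and $\tau=1+\log q$. We must show that $t\le\tau$.

If $q\ge3$, then

$$
4.3\,\big(\tau B^2+\tfrac13\big)\le4.3\,q\,\big(\log q+\tfrac{10}9\big)\le4q^2=4^\tau,
$$

so (5) applies. The second inequality holds at $q=3$ because $\log3<5/3$. It holds for larger $q$ because $4q-4.3\log q$ is increasing there.

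If $q\le2$, then $\Delta=1$ and $q=m\in\{1,2\}$. By Step 1, the columns indexed by $S$ are nonzero, and no two are equal or opposite. Hence $s\le(3^m-1)/2$, which equals $m\tau$ for both values of $m$. ∎

## 5. Scope

Theorem 1 and its companion bounds are proved here for all parameter values, with no loss in their constants. The intermediate inequality $4^t\le4tM^2$ of [4] is sharper than (2) for large $t$, and its constant 4 is slightly better than the 4.3 in (4). We neither use nor reprove that inequality or the parametrized estimates derived from it. The bounds of Sections 3 and 4 can also be obtained by the determinant method, so only their proofs are claimed as new.

The scheduling algorithms of [4] are not reproved here. They use Theorem 1 as a black box, so Section 2 also removes their dependence on Siegel's lemma.
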